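\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\Fd}{\mathbb{F}_d}
\newcommand{\Un}{\mathbb{U}_n}
\newcommand{\On}{\mathbb{O}_n}
\newcommand{\Gn}{\mathbb{G}_n}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\veps}{\varepsilon}
\newcommand{\INT}[1]{[\![#1]\!]}

\title{A short moment proof of strong asymptotic freeness\\ for tensor powers of Haar unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

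\begin{document}
\maketitle

\begin{abstract}
Bordenave and Collins proved that independent Haar unitary matrices of size $n$, acting on tensors of order $q\le c\ln n/\ln\ln n$, are strongly asymptotically free on the orthogonal complement of the invariant vectors. We give a short and elementary proof of their theorem. It treats the unitary and orthogonal groups together, applies directly to all matrix-valued polynomials, and holds for $q\le n^{\alpha}$ with $\alpha<1/24$. We expand one high moment in reduced words and cut each word into blocks of equal length. Then (i) a word with many blocks that occur only once has a tiny expected character, and (ii) the other words have a small total weight, by the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

By a theorem of Voiculescu \cite{V}, large independent Haar unitary matrices behave like the generators of a free group as far as normalized traces are concerned. The same statement for operator norms is known as strong asymptotic freeness. It was proved for GUE matrices by Haagerup and Thorbj{\o}rnsen \cite{HT}, and for Haar unitaries by Collins and Male \cite{CM}.

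One may ask whether this property survives when the matrices are sent into another representation of the unitary group, where the dimension is much larger but the amount of randomness is the same. Bordenave and Collins \cite{BC} showed that it does for tensors of order $q\le c\ln n/\ln\ln n$, once the invariant vectors are removed. Their proof combines a centered Weingarten calculus, a comparison with Gaussian moments, the spectral theory of operator-valued non-backtracking operators, an enumeration of tensor paths and a net argument. A linearization theorem then gives general polynomials.

A second proof is due to Magee and de la Salle \cite{MdlS}, who reached $q\le n^\alpha$ for $\alpha<1/42$. Chen, Garza-Vargas and van Handel \cite{CGV} improved this to $\alpha<1/3$. Both works use the polynomial method of \cite{CGTV}. Expected traces are shown to be rational in $1/n$ with controlled degree, polynomial inequalities extend their expansion to smooth test functions, and the supports of the resulting distributions are located. In \cite{MdlS}, the last step relies on a temperedness criterion, on random walks on the free group, and on a topological estimate for expected characters.

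The purpose of this paper is to show that the plain method of moments is enough. We use no non-backtracking operators, linearization, polynomial interpolation, smooth functional calculus or concentration of measure. The only substantial result quoted for the upper bound on the norm is the first fundamental theorem of invariant theory. The lower bound also uses the simplest case of Haagerup's inequality. Our range $\alpha<1/24$ contains those of \cite{BC} and \cite{MdlS}, but not that of \cite{CGV}.

Several ingredients are borrowed. That traceless tensors remove the unwanted terms from a Weingarten expansion is an idea of Magee \cite{M}, also used in \cite{MdlS}. Our count of loops is a form of the Euler characteristic count in \cite{MP,MdlS}. Calegari and Walker \cite{CW} showed that a typical word bounds only surfaces of large genus, because its long subwords do not reappear. Pairing equal subwords in order to apply the Cauchy--Schwarz inequality is central in \cite{BC}, and the expansion of a high power in reduced words, with coefficients given by walks on the tree, is used in \cite{BC2}. What we add is a single statistic of a word which separates the matrix integral from the coefficients, together with short proofs of the two resulting estimates.

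Section~\ref{sec:main} contains the statement and the plan of the proof. The two estimates are proved in Sections~\ref{sec:char} and~\ref{sec:words}, which are independent of each other. They are combined in Section~\ref{sec:trace}.

\section{Strong asymptotic freeness in tensor representations}\label{sec:main}

\subsection{Main result}

We write $\INT{k}=\{1,\dots,k\}$, $\Tr$ for the trace and $\tr$ for the normalized trace. Fix $d\ge2$. The free group $\Fd$ has generators $g_1,\dots,g_d$, unit $o$, word length $|\cdot|$ and left regular representation $\lambda$. Its elements are identified with reduced words.

Let $\Gn$ be the unitary group $\Un$ or the orthogonal group $\On$. For a matrix $U$, put $U^+=U$ and $U^-=\bar U$. Given $q=q_-+q_+\ge1$, let $\veps_j=-$ for $j\le q_-$ and $\veps_j=+$ for $q_-<j\le q$. Then $U\in\Gn$ acts on $(\dC^n)^{\otimes q}$ by $U^{\veps_1}\otimes\cdots\otimes U^{\veps_q}$. We denote by $H$ the space of fixed vectors of this action. A \emph{subrepresentation} is a subspace invariant under $\Gn$.

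Let $U_1,\dots,U_d$ be independent and Haar distributed on $\Gn$. Let $w\mapsto U(w)$ be the homomorphism from $\Fd$ to $\Gn$ sending $g_i$ to $U_i$, and set
\[
V(w)=U(w)^{\veps_1}\otimes\cdots\otimes U(w)^{\veps_q}.
\]
A \emph{polynomial} $P$ is a finitely supported family $(a_g)_{g\in\Fd}$ in $M_r(\dC)$, for some $r\geq 1$, which does not depend on $n$. For a subrepresentation $K$, we define
\[
P_K=\sum_g a_g\otimes V(g)_{|K}\qquad\text{and}\qquad P_\star=\sum_g a_g\otimes\lambda(g).
\]

\begin{theorem}\label{th:main}
Let $0<\alpha<1/24$ and let $P$ be a polynomial. With probability one,
\[
\lim_{n\to\infty}\ \sup\ \big|\,\|P_K\|-\|P_\star\|\,\big|=0,
\]
where the supremum is over all $(q_-,q_+)$ with $1\le q\le n^\alpha$ and all nonzero subrepresentations $K\subset H^\perp$.
\end{theorem}

The main theorem of Bordenave and Collins \cite[Theorem 2]{BC} is the case where $K=H^\perp$, $a_g=0$ for $|g|>1$, and $q\le c\ln n/\ln\ln n$. Their statement on irreducible representations also follows.

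\begin{corollary}\label{cor:main}
Let $\alpha$ and $P$ be as above. Let $K_n$ be the irreducible representation of $\Un$ whose signature is a pair of partitions $(\mu_n,\nu_n)$ with $1\le|\mu_n|+|\nu_n|\le n^\alpha$. Then $\|P_{K_n}\|\to\|P_\star\|$ almost surely. If $P_\star$ is self-adjoint, the spectrum of $P_{K_n}$ converges almost surely to that of $P_\star$ in Hausdorff distance.
\end{corollary}

Indeed, $K_n$ is a subrepresentation of $H^\perp$ for $(q_+,q_-)=(|\mu_n|,|\nu_n|)$. In the self-adjoint case, Theorem~\ref{th:main} gives $\|\varphi(P_{K_n})\|\to\|\varphi(P_\star)\|$ for all $\varphi\in\mathbb{Q}[x]$, hence for all continuous real functions $\varphi$. Taking bump functions gives the convergence of the spectra.

\subsection{Overview of the proof}

The difficulty is the upper bound on $\|P_K\|$. It is enough to prove it when $P_\star$ is self-adjoint of norm one and $K$ is the space $T$ of traceless tensors, defined in Subsection~\ref{subsec:traceless}. Define $a_p(w)\in M_r(\dC)$ and $\chi(w)$ by
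\[
P_\star^p=\sum_{w}a_p(w)\otimes\lambda(w),\qquad \chi(w)=\Tr\big(V(w)_{|T}\big).
\]
As in the high trace method of F\"uredi and Koml\'os \cite{FK}, we start from the inequality, valid for even $p$,
\begin{equation}\label{eq:start}
\EE\|P_T\|^p\le\EE\Tr(P_T^p)\le r\sum_w\|a_p(w)\|\,|\EE\chi(w)|.
\end{equation}
We want to show that the right-hand side is at most $e^{o(p)}$. To this end, we fix an integer $L\ge1$ and sort the words as follows.

\begin{definition}\label{def:block}
Cut a reduced word $w$, starting from the left, into $\lfloor |w|/L\rfloor$ \emph{blocks} of $L$ letters, followed by a remainder of fewer than $L$ letters. A \emph{copy} of a block is a different interval of $L$ consecutive positions on which $w$ reads the same word as on the block, or its inverse. A block without a copy is \emph{isolated}. We denote by $m(w)$ the number of isolated blocks.
\end{definition}

A copy need not be a block, and it may overlap the original. For example, if $L=2$ and $a,b$ are two generators, only the last block of $ab\,|\,ab\,|\,bb\,|\,a^{-1}b^{-1}\,|\,a^{-1}a^{-1}$ is isolated.

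Proposition~\ref{prop:char} says that each isolated block improves the trivial bound $|\EE\chi(w)|\le n^q$ by a factor $n^{-\beta q}$, for some $\beta>0$. Hence, for any $\eta>0$, the words with $m(w)>\eta p/L$ are negligible in \eqref{eq:start} if $L\ll q\ln n\ll p$. Proposition~\ref{prop:words} says that the sum of $\|a_p(w)\|$ over the other words is at most $(2d)^{\eta p}e^{o(p)}$ if $\ln p\ll L\ll p$. These conditions are compatible, and the upper bound follows.

\section{Expected characters of traceless tensors}\label{sec:char}

\subsection{Weingarten calculus}

We need only a rough form of the Weingarten calculus of \cite{CS}, which we prove by the usual Neumann series. Sharper estimates can be found in \cite{CMat}.

Let $X$ be a finite set. A \emph{pairing} $\sigma$ of $X$ is a partition into pairs, also viewed as an involution. We identify $(\dC^n)^{\otimes X}$ with the functions on $\INT{n}^X$, and let $\delta_\sigma$ be the indicator function of the maps $X\to\INT{n}$ that are constant on each pair of $\sigma$. We use the Hamming distance
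\[
h(\sigma,\tau)=|\{s\in X:\sigma(s)\ne\tau(s)\}|.
\]

\begin{lemma}\label{le:gram}
Assume $(2|X|)^{12}\le n$. Let $\cP$ be any set of pairings of $X$, and let $\Pi$ be the orthogonal projection onto the span of $(\delta_\sigma)_{\sigma\in\cP}$.
\begin{enumerate}[(i)]
\item We have $\Pi=\sum_{\sigma,\tau\in\cP}\Wg(\sigma,\tau)\,\delta_\sigma\delta_\tau^*$ with $|\Wg(\sigma,\tau)|\le2n^{-|X|/2-h(\sigma,\tau)/6}$.
\item For any pairing $\iota\notin\cP$, we have $\Pi\delta_\iota=\sum_{\sigma\in\cP}c_\sigma\delta_\sigma$ with $|c_\sigma|\le n^{-h(\sigma,\iota)/6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\langle\delta_\sigma,\delta_\tau\rangle=n^c$, where $c$ is the number of cycles formed by the pairs of $\sigma$ and $\tau$. The $h=h(\sigma,\tau)$ points where they differ lie on cycles with at least four points, so $c\le|X|/2-h/4$. The Gram matrix of all the pairings is therefore $n^{|X|/2}(1+R)$, where $R$ has zero diagonal and
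\[
0\le R(\sigma,\tau)\le n^{-h/4}\le n^{-h/6}(2|X|)^{-h}.
\]
At most $|X|^h$ pairings are at distance $h$ from $\sigma$, since each is determined by its $h/2$ new pairs. Thus $\sum_{\tau\ne\sigma}(2|X|)^{-h(\sigma,\tau)}\le\sum_{h\ge2}2^{-h}=1/2$. With the triangle inequality for $h$, this gives
\begin{equation}\label{eq:Rj}
0\le R^j(\sigma,\tau)\le2^{-j}n^{-h(\sigma,\tau)/6}\qquad(j\ge0).
\end{equation}
Let $R_\cP$ be the submatrix of $R$ indexed by $\cP$. Its powers are dominated entrywise by those of $R$. So the series $\Wg=n^{-|X|/2}\sum_{j\ge0}(-R_\cP)^j$ converges to the inverse of the Gram matrix of $(\delta_\sigma)_{\sigma\in\cP}$, and (i) follows from \eqref{eq:Rj}. For (ii), we have $c_\sigma=n^{|X|/2}\sum_{\tau\in\cP}\Wg(\sigma,\tau)R(\tau,\iota)$. Hence $|c_\sigma|\le\sum_{j\ge1}R^j(\sigma,\iota)$, and we use \eqref{eq:Rj} again.
\end{proof}

Suppose that each $s\in X$ carries a sign $\veps_s$. If $\Gn=\Un$, we call a pair \emph{admissible} when its two signs are opposite. If $\Gn=\On$, every pair is admissible. The first fundamental theorem of invariant theory \cite[Section 5.3]{GW} states that the vectors fixed by $\bigotimes_sU^{\veps_s}$ for all $U\in\Gn$ are spanned by $(\delta_\sigma)_{\sigma\in\cP}$, where $\cP$ is the (possibly empty) set of pairings made of admissible pairs. The Haar average of a unitary representation is the orthogonal projection onto its fixed vectors. So, for $U$ Haar distributed and $(2|X|)^{12}\le n$,
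\begin{equation}\label{eq:Wg}
\EE\prod_{s\in X}U^{\veps_s}_{x_sy_s}=\sum_{\sigma,\tau\in\cP}\Wg(\sigma,\tau)\,\delta_\sigma(x)\delta_\tau(y).
\end{equation}

\subsection{Traceless tensors}\label{subsec:traceless}

For an admissible pair $\{j,j'\}\subset\INT{q}$, the \emph{contraction} $C_{jj'}:(\dC^n)^{\otimes q}\to(\dC^n)^{\otimes(q-2)}$ sets the $j$-th and $j'$-th indices equal and sums over their common value. It commutes with the action of $\Gn$. The space $T=T_{q_-,q_+}$ of \emph{traceless tensors} is the common kernel of the contractions (the whole space if there is none). It is a subrepresentation. We denote by $Q$ the orthogonal projection onto $T$, so that
\begin{equation}\label{eq:traceless}
C_{jj'}Q=0\qquad\text{and}\qquad QC_{jj'}^*=0.
\end{equation}

\begin{lemma}\label{le:reduction}
For every subrepresentation $K\subset H^\perp$, we have $\|P_K\|\le\max\|P_{T'}\|$, where $T'$ ranges over the spaces $T_{q'_-,q'_+}$ with $1\le q'_-+q'_+\le q$.
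\end{lemma}

\begin{proof}
By decomposing $K$, we may assume that it is irreducible and nontrivial. If $K\not\subset T$, some contraction is nonzero on $K$, and hence embeds $K$ in the tensors of order $q-2$. We repeat this as long as possible. Order $0$ is never reached, because $K$ is nontrivial. So $K$ is equivalent, and hence unitarily equivalent, to a subrepresentation of some $T'$.
\end{proof}

Let $X$ be the union of two copies of $\INT{q}$. We view a matrix on $(\dC^n)^{\otimes q}$ as a function on $\INT{n}^X$, with the first copy indexing the rows. The identity matrix is $\delta_\iota$, where $\iota$ pairs the two copies of each $j\in\INT{q}$. We call the pairs of $\iota$ \emph{straight}.

\begin{lemma}\label{le:Q}
If $(4q)^{12}\le n$, then $Q=\sum_\pi c_\pi\delta_\pi$ with $|c_\pi|\le n^{-v(\pi)/3}$, where $\pi$ ranges over the pairings of $X$ and $v(\pi)$ is the number of pairs of $\pi$ that are not straight.
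\end{lemma}

\begin{proof}
Let $\cP$ be the set of pairings that contain an admissible pair inside the first copy of $\INT{q}$, and let $J$ be the span of $(\delta_\pi)_{\pi\in\cP}$. For $\pi\in\cP$, the matrix $\delta_\pi$ has the form $C_{jj'}^*M$, so $Q\delta_\pi=0$. Thus $Q$ is orthogonal to $J$.

On the other hand, $T$ is the kernel of the positive matrix $\sum C_{jj'}^*C_{jj'}$, so $1-Q$ is a polynomial without constant term in this matrix. A nonempty product of matrices $C_{jj'}^*C_{jj'}$ is a multiple of some $\delta_\pi$, where $\pi$ contains in the first copy the pair $\{j,j'\}$ of the leftmost factor. Thus $1-Q\in J$.

It follows that $1-Q$ is the orthogonal projection of $1=\delta_\iota$ onto $J$. We conclude by Lemma~\ref{le:gram}(ii), since $h(\pi,\iota)=2v(\pi)$.
\end{proof}

\subsection{Words with many isolated blocks}

\begin{proposition}\label{prop:char}
Let $w$ be a reduced word of length $k\ge1$, and assume that $\theta=12(kq)^2n^{-1/6}$ is at most $1/2$. Then, whatever the block length $L$,
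\[
|\EE\chi(w)|\le2^{d+1}\,n^q\,\theta^{\,q\,m(w)}.
\]
\end{proposition}

\begin{proof}
Write $w=s_1\cdots s_k$ and $N=kq$. The assumption gives $(4N)^{12}\le n$, so Lemmas~\ref{le:gram} and~\ref{le:Q} apply below.

\medskip\noindent\emph{Step 1: expansion in diagrams.}
Since $Q$ commutes with the action of $\Gn$,
\[
\chi(w)=\Tr\big(V(s_1)\,Q\,V(s_2)\,Q\cdots V(s_k)\,Q\big).
\]
We expand this trace in matrix entries. Call $(t,j)\in\INT{k}\times\INT{q}$ a \emph{strand}, with position $t$ and letter $s_t$. It stands for the $j$-th tensor factor of $V(s_t)$. It has a left and a right \emph{end}, each carrying a summation index in $\INT{n}$. The $t$-th factor $Q$ depends on the indices at \emph{junction} $t$, which consists of the right ends at position $t$ and the left ends at position $t+1$ (modulo $k$).

A strand with left index $x$ and right index $y$ contributes $(U_i^{\veps_j})_{xy}$ if $s_t=g_i$, and $(U_i^{-\veps_j})_{yx}$ if $s_t=g_i^{-1}$. Accordingly, its \emph{row end} is its left end in the first case and its right end in the second. The other one is its \emph{column end}.

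Apply \eqref{eq:Wg} to each $U_i$. This gives a sum over two pairings $\sigma,\tau$ of the strands, both made of admissible pairs of strands with the same generator. We draw an \emph{arc} between the row ends of two strands paired by $\sigma$, and between the column ends of two strands paired by $\tau$. The indices at the two ends of an arc must be equal. If an arc joins two strands with the same position, then summing over its index contracts one factor $Q$, and the term vanishes by \eqref{eq:traceless}. We discard these terms, so that
\begin{equation}\label{eq:noself}
\text{no arc joins two strands with the same position.}
\end{equation}

Only now do we expand each factor $Q$ by Lemma~\ref{le:Q}. This selects a pairing of each junction, whose pairs we call \emph{links}. A \emph{diagram} is a choice of $\sigma,\tau$ satisfying \eqref{eq:noself}, and of the $N$ links. Every end lies on one arc and one link, so arcs and links form disjoint alternating \emph{loops}. The sum over the indices gives a factor $n$ for each loop.

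Call a loop \emph{good} if it has exactly two links, both straight and neither at junction $k$, and \emph{bad} otherwise. Call a strand \emph{twisted} if its partners under $\sigma$ and $\tau$ differ. Let $b$ be the number of links on bad loops and $h$ the number of twisted strands. The \emph{defect} of the diagram is
\[
\Delta=b+h.
\]

\medskip\noindent\emph{Step 2: a diagram contributes at most $2^dn^{q-\Delta/6}$ in absolute value.}
By Lemmas~\ref{le:gram} and~\ref{le:Q}, its contribution is bounded by
\[
2^dn^{-N/2-h/6}\prod_{\text{loops }\gamma}n^{1-v_\gamma/3},
\]
where $\gamma$ has $\ell_\gamma$ links, of which $v_\gamma$ are not straight. There is no loop with a single link at a junction $t<k$. Indeed, by \eqref{eq:noself}, its arc would join a right end at position $t$ to a left end at position $t+1$. These would be two row ends or two column ends for the same generator, which forces $s_{t+1}=s_t^{-1}$.

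A bad loop that avoids junction $k$ therefore satisfies $\ell_\gamma+v_\gamma\ge3$, that is, $1-v_\gamma/3\le\ell_\gamma/3$. At most $q$ loops meet junction $k$, and there are $(N-b)/2$ good loops. Hence
\[
\sum_\gamma\Big(1-\frac{v_\gamma}3\Big)\le\frac b3+q+\frac{N-b}2=\frac N2+q-\frac b6,
\]
which proves the claim.

\medskip\noindent\emph{Step 3: every diagram has $\Delta\ge q\,m(w)$.}
Fix $j\in\INT{q}$ and an isolated block, occupying an interval $I$. We claim that some strand $(t,j)$ with $t\in I$ is twisted or has its right end on a bad loop.

Suppose not. For $t\in I$, the arcs then join the left and right ends of $(t,j)$ to the two ends of a single strand $y_t$. Call these the tail and the head of $y_t$, respectively. Since row ends are joined to row ends, the letter of $y_t$ is $s_t$ if $y_t$ points to the right, and $s_t^{-1}$ if it points to the left. If $t,t+1\in I$, the good loop through the right end of $(t,j)$ also passes through the left end of $(t+1,j)$. Its second link thus joins the head of $y_t$ to the tail of $y_{t+1}$, and this link is straight and not at junction $k$.

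It follows that the strands $y_t$ all point in the same direction and run, in that direction, through an interval $I'$ of positions. On $I'$, the word $w$ reads the block if the direction is right, and its inverse if it is left. In the first case $I'\ne I$ by \eqref{eq:noself}. In the second case $I'\ne I$ because $\Fd$ has no element of order two. So the block has a copy, which is a contradiction.

We have found $q\,m(w)$ distinct strands that are twisted or have their right end on a bad loop. The $N-b$ links on good loops contain one right end each, so exactly $b$ right ends lie on bad loops. Therefore $q\,m(w)\le h+b$.

\medskip\noindent\emph{Step 4: at most $(12N^2)^\Delta$ diagrams have defect $\Delta$.}
Travel once around each bad loop and list its links in order, as ordered pairs of ends. Then list the arc at the right end of each twisted strand, with that end first. Tag each item as the last link of a loop, another link, or an arc. The list has $\Delta$ items, with at most $3(2N)^2$ possibilities for each.

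This list determines the diagram. It gives the twisted strands and the bad loops, including their arcs, and all the other links are straight. To recover the remaining arcs, fix $j$ and visit the ends of $(1,j),\dots,(k,j)$ from left to right. The first end is at junction $k$, so it lies on a bad loop. At a right end, either the strand is twisted and the arc is listed, or the arc goes to the other end of the strand reached by the previous arc. At a left end, either the loop is bad and the arc is known, or the arc closes the good loop formed by the previous arc and the two straight links at its ends.

\medskip
Steps 2--4 give $|\EE\chi(w)|\le2^dn^q\sum_{\Delta\ge q\,m(w)}\theta^\Delta$, and the proposition follows.
\end{proof}

\section{The weight of repetitive words}\label{sec:words}

This section is deterministic. We fix a polynomial with $\|P_\star\|\le1$ and an integer $D\ge1$ such that $(a_g)$ is supported in the ball $S=\{g\in\Fd:|g|\le D\}$.

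\subsection{Cutting walks on the tree}

\begin{lemma}\label{le:factor}
For every $p\ge1$, there is a function $f:\Fd\to[0,\infty)$ with $\|f\|_{\ell^2}\le\sqrt r\,|S|^2(p+1)$ such that
\[
\|a_p(w)\|\le f(u_1)\cdots f(u_\ell)
\]
whenever $\ell\ge1$ and $w=u_1\cdots u_\ell$ with $|w|=|u_1|+\dots+|u_\ell|$.
\end{lemma}

\begin{proof}
Let $W$ be the operator on $\ell^2(\Fd;\dC^r)$ with $M_r(\dC)$-valued entries $W(x,y)=a_{x^{-1}y}$. It is conjugate to $P_\star$ by the inversion $x\mapsto x^{-1}$, so it is a contraction. Let $E$ be the orthogonal projection onto the functions that vanish on $S$, and set
\[
f(u)=\sum_{t=0}^p\ \sum_{x,y\in S}\big\|(EW)^t(u^{-1}x,y)\big\|.
\]
Any contraction $M$ satisfies $\sum_z\|M(z,y)\|^2\le\Tr\big((M^*M)(y,y)\big)\le r$. So $f$ is a sum of $|S|^2(p+1)$ functions of $\ell^2$-norm at most $\sqrt r$.

The matrix $a_p(w)=W^p(o,w)$ is the sum of the products $W(\gamma_0,\gamma_1)\cdots W(\gamma_{p-1},\gamma_p)$ over the walks $\gamma$ from $o$ to $w$ whose steps have length at most $D$ in the Cayley tree. Put $z_0=o$ and $z_j=u_1\cdots u_j$. Let $t_0=0$, and let $t_j$ be the first time $t\ge t_{j-1}$ at which $\gamma_t\in z_jS$. This time exists. Indeed, joining the points $z_{j-1},\gamma_{t_{j-1}},\dots,\gamma_p$ by geodesics, each of length at most $D$, gives a path from $z_{j-1}$ to $w$, and any such path passes through $z_j$.

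Write $\gamma_{t_j}=z_jx_j$, with $x_0=o$. We cut the walk at the times $t_j$ and use the invariance of $W$ under left translations. This gives
\[
a_p(w)=\sum_{0\le t_1\le\dots\le t_\ell\le p}\ \sum_{x_1,\dots,x_\ell\in S}\Big(\prod_{j=1}^\ell(EW)^{t_j-t_{j-1}}(u_j^{-1}x_{j-1},x_j)\Big)\,W^{p-t_\ell}(x_\ell,o),
\]
where the product is ordered from left to right. The last factor has norm at most one. After taking norms, each term is thus bounded by a different term in the expansion of $f(u_1)\cdots f(u_\ell)$.
\end{proof}

\subsection{Words with few isolated blocks}

The next proposition turns this $\ell^2$ bound into an $\ell^1$ bound. A repetitive word can be decoded from pointers to copies, as in Lempel--Ziv compression \cite{ZL}. We decode it once from each side. This takes the place of the interval matching algorithm in \cite[Section 5]{BC}.

\begin{proposition}\label{prop:words}
There is a constant $C=C(d,D,r)$ such that, for all integers $p,L\ge1$ and all real $m_0\ge0$,
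\[
\sum_{w:\,m(w)\le m_0}\|a_p(w)\|\le(2d)^{(m_0+1)L}\,(Cp^2)^{1+Dp/L}.
\]
\end{proposition}

\begin{proof}
Only words with $|w|\le Dp$ contribute. For each such word with $m(w)\le m_0$, choose one copy of each block that is not isolated. The \emph{type} of $w$ consists of
\begin{enumerate}[(a)]
\item its length;
\item for each block, either the fact that it is isolated, or the position of its chosen copy and whether this copy is inverted;
\item the letters of the isolated blocks and of the remainder.
\end{enumerate}
There are at most $3Dp$ choices in (a), and at most $3Dp$ for each block in (b). So there are at most $(3Dp)^{1+Dp/L}(2d)^{(m_0+1)L}$ types.

Fix a type, and write the words of this type as $w=u_1\cdots u_\ell$, where $u_\ell$ is the remainder and the other $u_j$ are the blocks. Let $J_-$ index the blocks whose chosen copy starts to their left, and $J_+$ those whose chosen copy starts to their right.

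A block cannot overlap an inverted copy (see also \cite{CW}): the reflection exchanging the two intervals would preserve their intersection, which would then carry a nonempty reduced word equal to its inverse. Hence, whether the copy is inverted or not, each letter of a block in $J_-$ is determined by a letter strictly to its left. Reading from left to right, we can therefore recover $w$ from its type and $(u_j)_{j\in J_+}$. Reading from right to left, we can recover it from its type and $(u_j)_{j\in J_-}$.

Let $f$ be as in Lemma~\ref{le:factor} and put $F=\sqrt r\,|S|^2(p+1)$. Summing over the words of the given type, we obtain
\[
\sum_w\ \prod_{j\in J_-\cup J_+}f(u_j)\le\Big(\sum_w\prod_{j\in J_-}f(u_j)^2\Big)^{1/2}\Big(\sum_w\prod_{j\in J_+}f(u_j)^2\Big)^{1/2}\le F^{|J_-|+|J_+|},
\]
since in each of the last two sums no tuple of blocks occurs twice. Each of the other factors $f(u_j)$ is at most $F$. By Lemma~\ref{le:factor}, one type contributes at most $F^\ell\le F^{1+Dp/L}$. The result follows with $C=6D\sqrt r\,|S|^2$.
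\end{proof}

\section{Expected high trace}\label{sec:trace}

\subsection{Main technical statement}

\begin{theorem}\label{th:trace}
Let $0<\alpha<1/24$, and let $P_\star$ be self-adjoint with $\|P_\star\|=1$. Set $p=2q\lceil\ln n\rceil^2$. Then, as $n\to\infty$,
\[
\EE\|P_T\|^p\le e^{o(p)},
\]
uniformly over the spaces $T=T_{q_-,q_+}$ with $1\le q\le n^\alpha$.
\end{theorem}

\begin{proof}
Take $L=\lceil\ln p\rceil^2$. Since $q(\ln n)^2\le p\le8(q\ln n)^2$ for $n\geq 3$, we have, uniformly in $q$,
\begin{equation}\label{eq:scales}
\ln p=o(L),\qquad L=o(q\ln n),\qquad q\ln n=o(p).
\end{equation}
Let $D$ be as in Section~\ref{sec:words}, and fix $0<\beta<1/6-4\alpha$. For $n$ large, every word with $1\le|w|\le Dp$ satisfies the assumption of Proposition~\ref{prop:char}, with
\[
\theta\le48D^2q^4\lceil\ln n\rceil^4n^{-1/6}\le n^{-\beta}.
\]

Fix $\eta>0$ and split the sum in \eqref{eq:start} at $m_0=\eta p/L$. For $m(w)\le m_0$, we use $|\chi(w)|\le n^q$ and Proposition~\ref{prop:words}. For $m(w)>m_0$, we use Proposition~\ref{prop:char} and the bound $\sum_w\|a_p(w)\|\le M^p$, where $M=\sum_g\|a_g\|$. We get
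\[
\EE\|P_T\|^p\le rn^q\Big((2d)^{\eta p+L}(Cp^2)^{1+Dp/L}+2^{d+1}\big(Mn^{-\beta\eta q/L}\big)^p\Big).
\]
By \eqref{eq:scales}, the factors $rn^q$, $(2d)^L$ and $(Cp^2)^{1+Dp/L}$ are $e^{o(p)}$, and $n^{-\beta\eta q/L}\to0$. So the right-hand side is at most $(2d)^{\eta p}e^{o(p)}$. Since $\eta$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Replacing $P$ by $P^*P$ squares all the norms involved. After rescaling, we may therefore assume that $P_\star$ is self-adjoint of norm one (the case $P=0$ is trivial). Below, $K$ ranges over the subrepresentations allowed in Theorem~\ref{th:main}.

\paragraph{Upper bound.}
Let $\eta>0$. By Theorem~\ref{th:trace} and Markov's inequality, for $n$ large and $1\le q\le n^\alpha$,
\[
\dP\big(\|P_T\|\ge e^\eta\big)\le e^{-\eta p/2}\le e^{-\eta(\ln n)^2}.
\]
There are at most $(n^\alpha+1)^2$ pairs $(q_-,q_+)$. The union bound, the Borel--Cantelli lemma and Lemma~\ref{le:reduction} give
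\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\ \sup_K\|P_K\|\le\|P_\star\|\qquad\text{almost surely.}
\end{equation}
By the reduction above, this holds for every polynomial.

\paragraph{Lower bound.}
It is well known that the lower bound follows from \eqref{eq:upper}; see for example \cite[Section 5]{MdlS}. We recall the argument, which is the averaging trick of Powers \cite{P}. Haagerup's inequality for words of length one \cite{H} states that $\|\sum_{j=1}^k\lambda(x_j)\|\le2\sqrt k$ when $x_1,\dots,x_k$ freely generate a subgroup.

Let $w\ne o$. Since $d\ge2$, some $g\in\Fd$ does not commute with $w$. Then $g$ and $w$ freely generate a subgroup, and so do the conjugates $x_j=g^jwg^{-j}$. Applying \eqref{eq:upper} to their average, we find that almost surely, for every $k$,
\[
\limsup_{n\to\infty}\ \sup_K\big|\tr\big(V(w)_{|K}\big)\big|\le\limsup_{n\to\infty}\ \sup_K\Big\|\frac1k\sum_{j=1}^kV(x_j)_{|K}\Big\|\le\frac2{\sqrt k}.
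\]
The left-hand side therefore vanishes. It follows that almost surely, for every fixed even $p$ and uniformly in $K$,
\[
\|P_K\|^p\ge\tr(P_K^p)=\sum_w\tr\big(a_p(w)\big)\tr\big(V(w)_{|K}\big)\longrightarrow\tr\big(a_p(o)\big).
\]
The limit is the $p$-th moment of $P_\star$ for the canonical trace on $M_r(\dC)\otimes C^*_{\mathrm{red}}(\Fd)$. This trace is faithful, so $\tr(a_p(o))^{1/p}\to\|P_\star\|$ as $p\to\infty$ along even integers. Hence $\liminf_n\inf_K\|P_K\|\ge\|P_\star\|$ almost surely, which completes the proof.\qed

\end{document}
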